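\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage{hyperref}

\title[Yau's dimension comparison in large degree]{Yau's dimension comparison for harmonic functions of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bo}{\mathfrak{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Vol}{Vol}
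\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\begin{abstract}
Let $(M^{n},g)$ be a complete manifold with nonnegative Ricci curvature, and let $h_{d}(M)$ be the dimension of the space of harmonic functions of growth order at most $d$.
Yau asked whether $h_{d}(M)\leq h_{d}(\R^{n})$ for integers $d$.
This is now known to fail, even for arbitrarily large $d$.
We prove that it holds for every integer $d\geq d(n)$ if $M$ has a unique tangent cone at infinity, and that equality in one such degree characterizes $\R^{n}$.
The threshold depends only on the dimension, and the result covers all manifolds with nonnegative sectional curvature.
It follows from a sharp comparison between the eigenvalue counting function of a space with $\mathrm{Ric}\geq m-1$ and that of the round $m$-sphere.
Without any assumption on tangent cones, we prove Yau's inequality when the asymptotic volume ratio is at least $1-c(n)/(d\log(d+1))$.
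\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n},g)$ be a complete noncompact manifold with nonnegative Ricci curvature. Unless otherwise stated, $n\geq3$.
Fix $p\in M$ and write $\rho$ for the distance. For $d>0$ let
$$\mathcal{H}_{d}(M)=\{u\in C^{\infty}(M)\mid \Delta u=0,\ |u(x)|\leq K(1+\rho(p,x))^{d}\text{ for some }K\}$$
and $h_{d}(M)=\dim\mathcal{H}_{d}(M)$. Constant functions are included in this count.
The asymptotic volume ratio is
$$\theta=\lim_{r\rightarrow\infty}\frac{\Vol(B_{p}(r))}{\omega_{n}r^{n}}\in[0,1],$$
where $\omega_n$ is the volume of the Euclidean unit ball. It equals $1$ only for $\R^{n}$.

Yau conjectured that $h_{d}(M)$ is finite, and Colding and Minicozzi proved this in \cite{CM97}.
The bound $h_{d}(M)\leq C(n)d^{n-1}$ for $d\geq 1$ followed in \cite{CM98} and \cite{L97}, along with the following refinement.

\begin{thm}[Theorem 0.26 in \cite{CM98}]\label{thmCM}
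For $d\geq1$ we have $h_{d}(M)\leq(C(n)\theta+f_{n}(d))d^{n-1}$, where the function $f_{n}$ depends only on $n$ and tends to $0$ at infinity.
\end{thm}

Yau also asked whether Euclidean space is extremal. We state the question as in \cite{LWX26}.

\begin{ques}\label{quesYau}
Is $h_{d}(M)\leq h_{d}(\R^{n})$ for every positive integer $d$? Does equality for one such $d$ force $M$ to be isometric to $\R^{n}$?
\end{ques}

The answer is yes for $d=1$ (\cite{LT89}, \cite{CCM95}) and for surfaces (\cite{LT91}).
Donnelly \cite{Don01} showed that the inequality can fail when $d$ is not an integer.
For large $d$, Li and Wang \cite{LW99} obtained sharp averaged bounds under nonnegative sectional curvature.
Huang \cite{Hu20} replaced this hypothesis by maximal volume growth and uniqueness of the tangent cone at infinity, and proved that $\liminf_{d\to\infty}h_{d}(M)/h_{d}(\R^{n})=\theta$. A later paper contains the following stronger statement.

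\begin{thm}[see \cite{Hu23}]\label{thmHuang}
Suppose that $\theta>0$ and that $M$ has a unique tangent cone at infinity $C(X)$. Let $N_{X}(\lambda)$ be the number of eigenvalues of $-\Delta_{X}$ in $[0,\lambda]$. Then $h_{d}(M)\leq N_{X}(d(d+n-2))$ for all $d>0$, and $h_{d}(M)/h_{d}(\R^{n})\rightarrow\theta$ as $d\rightarrow\infty$.
\end{thm}

Each such manifold therefore satisfies Yau's inequality from some degree on. That degree depends on the manifold, so Theorem \ref{thmHuang} does not decide Question \ref{quesYau} for any given $d$.

There has been recent progress in both directions.
Lin, Wang and Xu \cite{LWX26} gave a positive answer for $3$-manifolds with nonnegative sectional curvature and $\theta>0$, and Cai and Lai \cite{CL26} did so for locally conformally flat manifolds.
In general, however, the answer is negative \cite{O26a}, \cite{O26b}. In particular, \cite{O26b} gives a three-dimensional counterexample for each $\theta\in(4/9,1)$ and every sufficiently large integer $d$.
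For nonnegative sectional curvature, where the question is posed in Section 28 of \cite{L12}, no case with $n\geq4$ and $d\geq2$ seems to have been settled.

Our main result answers both parts of Question \ref{quesYau}, in each dimension and for all but finitely many degrees, for manifolds with a unique tangent cone at infinity.

\begin{thm}\label{main}
There is $c=c(n)>0$, and for every $\delta\in(0,1)$ there are $d_{0}=d_{0}(n,\delta)$ and $\eps_{0}=\eps_{0}(n,\delta)>0$, with the following property.
Let $(M^{n},g)$ be complete and noncompact with nonnegative Ricci curvature. If $\theta>0$, assume that its tangent cone at infinity is unique.
Let $d$ be a positive integer, and suppose that $d\geq d_{0}$ or $\theta\geq1-\eps_{0}$. Then
\begin{align}\label{main1}
h_{d}(M)\leq\bigl(\theta+\delta(1-\theta)\bigr)h_{d}(\R^{n}).
\end{align}
If moreover $M$ is not isometric to $\R^{n}$, then
\begin{align}\label{main2}
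h_{d}(M)\leq h_{d}(\R^{n})-c\,d^{n-2}.
\end{align}
\end{thm}

Nonnegative sectional curvature implies uniqueness of the tangent cone at infinity. Hence we obtain the following.

\begin{cor}\label{cor}
There is $d(n)$ such that every complete noncompact $(M^{n},g)$ with nonnegative sectional curvature satisfies $h_{d}(M)\leq h_{d}(\R^{n})$ for all integers $d\geq d(n)$. Equality for one such $d$ holds if and only if $M$ is isometric to $\R^{n}$.
\end{cor}

By \cite{O26b}, the uniqueness assumption cannot be removed from Theorem \ref{main}. By Theorem \ref{thmHuang}, the coefficient $\theta$ in (\ref{main1}) is optimal.

Theorem \ref{main} comes from a statement about compact spaces. Recall that an $\mathrm{RCD}(K,m)$ space is called noncollapsed if its measure is the $m$-dimensional Hausdorff measure, which we denote by $\Vol$.

\begin{thm}\label{compact}
Let $m\geq2$. There is $c=c(m)>0$, and for every $\delta\in(0,1)$ there are $d_{0}(m,\delta)$ and $\eps_{0}(m,\delta)>0$, with the following property.
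Let $X$ be a closed $m$-manifold with $\mathrm{Ric}\geq m-1$, or more generally a noncollapsed $\mathrm{RCD}(m-1,m)$ space, and put $\theta=\Vol(X)/\Vol(\Sp)$.
Let $d$ be a positive integer with $d\geq d_{0}$ or $\theta\geq1-\eps_{0}$, and put $\lambda=d(d+m-1)$. Then
\begin{align}\label{compact1}
N_{X}(\lambda)\leq\bigl(\theta+\delta(1-\theta)\bigr)N_{\Sp}(\lambda).
\end{align}
If moreover $X$ is not isometric to $\Sp$, then
\begin{align}\label{compact2}
N_{X}(\lambda)\leq N_{\Sp}(\lambda)-c\,d^{m-1}.
\end{align}
\end{thm}

The inequality $N_{X}\leq N_{\Sp}$ at the eigenvalues of the sphere, with rigidity, is posed as a question in \cite{LWX26}, following \cite{CM98}. It is proved in \cite{LWX26} for $m=2$ by a method special to surfaces. The same paper shows that for $m=3$ the inequality can fail at other values of $\lambda$.

Our estimates also give a range of degrees in which no assumption on tangent cones is needed.

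\begin{thm}\label{uncond}
There is $c=c(n)>0$ such that every complete noncompact $(M^{n},g)$ with nonnegative Ricci curvature satisfies $h_{d}(M)\leq h_{d}(\R^{n})$ for all positive integers $d$ with $(1-\theta)\,d\log(d+1)\leq c$.
\end{thm}

We now describe the proof of Theorem \ref{compact}. Put $\eps=1-\theta$.
When $\eps$ is bounded away from $0$, a uniform version of Weyl's law is enough; see Section \ref{s2}.
The difficulty is the limit $\eps\rightarrow0$.
The loss of volume should remove about $\eps d^{m}$ eigenvalues, while a single eigenvalue of the sphere has multiplicity about $d^{m-1}$. So even a Weyl law with remainder $O(d^{m-1})$ would not decide the comparison when $\eps d$ is small or of order one.

In Sections \ref{s3} and \ref{s4} we show that, away from a set of volume $\eps^{m+3}$, the space $X$ is a perturbation of the sphere whose size in $L^{2}$ is \emph{linear} in $\eps$. We also show that these perturbations, divided by $\eps$, are precompact in $L^{2}$ as $\eps\to0$.
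The identification with the sphere is the map by first eigenfunctions studied in \cite{P99}, \cite{WZ21} and \cite{HP23}.
We use the approximate distance functions of Cheeger and Colding \cite{CC96}. Hessian bounds which are linear in a pinching quantity also play a central role in the work of Cheeger, Jiang and Naber \cite{CJN21}.

In Section \ref{s5} we count the eigenvalues of such perturbations.
An estimate of Birman--Schwinger type removes the rough part, and Weinstein's averaging method \cite{W77}, \cite{Gu78} treats the smooth part.
Roughly speaking, a spherical harmonic of degree $k$ near $d$ acquires the degree $k-z$, where the distribution of $z$ is independent of $k$ and has mean $-\eps d/m$.
Since $z$ can be positive, individual eigenvalues can decrease.
But if $d$ is an integer, the net number of degrees that cross $d$ downwards is governed by the mean of $\lfloor z\rfloor$, and $\lfloor z\rfloor\leq z$.
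The proofs are completed in Section \ref{s6}.

\section{Properties of cross sections of tangent cones}\label{s2}

From now on $m=n-1\geq2$. The letter $C$ and the constants in $O(\cdot)$ depend only on the dimension unless we say otherwise. We write $\rho_{z}=\rho(z,\cdot)$.

Let $\mathcal{X}$ be the class of noncollapsed $\mathrm{RCD}(m-1,m)$ spaces, and let $\theta(X)=\Vol(X)/\Vol(\Sp)$.
If $M$ has asymptotic volume ratio $\theta>0$, then each tangent cone at infinity is a cone $C(X)$ with $X\in\mathcal{X}$ and $\theta(X)=\theta$; see \cite{CC96}, \cite{CC97}, \cite{Ke15} and Section 2 of \cite{Hu20}.
For every $X\in\mathcal{X}$, the cone $Y=C(X)$ is a noncollapsed $\mathrm{RCD}(0,n)$ space with measure $r^{m}dr\otimes\Vol$ (\cite{Ke15}, \cite{DPG18}). With $\eps=1-\theta(X)$, the Bishop and Bishop--Gromov inequalities give
\begin{align}\label{pinch}
(1-\eps)\omega_{n}r^{n}\leq\Vol(B_{y}(r))\leq\omega_{n}r^{n}\qquad\text{for all }y\in Y,\ r>0.
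\end{align}

Put $\Lambda_{\gamma}=\gamma(\gamma+m-1)$ for $\gamma\geq0$.
Let $0=\lambda_{0}<\lambda_{1}\leq\cdots$ be the eigenvalues of $X$, with orthonormal eigenfunctions $\varphi_{j}$, and define $\alpha_{j}\geq0$ by $\Lambda_{\alpha_{j}}=\lambda_{j}$.
The functions $r^{\alpha_{j}}\varphi_{j}$ are harmonic on $C(X)$, and every harmonic function on a ball about the vertex has a locally uniformly convergent expansion in them (Theorem 3.1 in \cite{Hu20}).
On $\Sp$ the eigenvalues are $\Lambda_{k}$, $k=0,1,2,\ldots$. Let $\mathcal{E}_{k}$ be the eigenspaces and put
$$\mu_{k}=\dim\mathcal{E}_{k},\qquad D_{d}=\mu_{0}+\cdots+\mu_{d}=N_{\Sp}(\Lambda_{d})=h_{d}(\R^{n}).$$
Then $\mu_{d}\sim2d^{m-1}/(m-1)!$ and $D_{d}\sim d\mu_{d}/m$ as $d\to\infty$.

We use the Laplacian comparison theorem \cite{G15}, the Poincar\'e inequality on balls (see \cite{HK00}), and the following facts about noncollapsed $\mathrm{RCD}(0,N)$ spaces.

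\begin{enumerate}
\item[(F1)] (\cite{DPG18}) The density $\lim_{r\to0}\Vol(B_{x}(r))/(\omega_{N}r^{N})$ equals $1$ almost everywhere. Under pointed Gromov--Hausdorff convergence, either the measures converge and the limit is again noncollapsed, or the volumes of unit balls tend to $0$ and the limit has Hausdorff dimension at most $N-1$. If all balls about some point have Euclidean volume, the space is $\R^{N}$. In particular, $X_i\in\mathcal X$ and $\theta(X_{i})\rightarrow1$ imply $X_{i}\rightarrow\Sp$.

\item[(F2)] (\cite{JLZ16}, \cite{AGS14}, \cite{AHT18}) The heat kernel satisfies
$$p_{t}(x,y)\leq C\Vol(B_{x}(\sqrt{t}))^{-1}e^{-\rho(x,y)^{2}/5t},$$
and $\Lip(e^{t\Delta}f)\leq t^{-1/2}\|f\|_{\infty}$. Heat kernels converge pointwise under pointed measured Gromov--Hausdorff convergence.

\item[(F3)] (\cite{J14}, \cite{AH18}) Bounds for $\|f\|_{2}$ and $\|\Delta f\|_{\infty}$ on a ball of controlled volume give interior Lipschitz bounds. Along a convergent sequence of spaces, functions with such bounds subconverge locally uniformly and strongly in $W^{1,2}_{\mathrm{loc}}$, and their Laplacians converge weakly.

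\item[(F4)] (Bochner's inequality; \cite{EKS15}, \cite{S14}, and \cite{ZZ16} for the localization) If $\Delta f$ is constant on an open set, then $|\nabla f|\in W^{1,2}_{\mathrm{loc}}$ there, and
$$\Bo(f):=\tfrac{1}{2}\Delta|\nabla f|^{2}-\tfrac{1}{N}(\Delta f)^{2}\Vol$$
is a nonnegative Radon measure. If $f$ is harmonic, then $\Bo(f)\geq|\nabla|\nabla f||^{2}\Vol$.
\end{enumerate}
The mass that $\Bo(f)$ gives to a fixed set is a nonnegative quadratic form in $f$, so its square root satisfies the triangle inequality.

Suppose that $\theta(X)\geq\frac12$, $\lambda\geq1$, and $f$ is a combination of eigenfunctions with eigenvalues at most $\lambda$. Then $f=e^{\Delta/\lambda}\tilde f$ with $\|\tilde f\|_{2}\leq e\|f\|_{2}$, so (F2) gives
\begin{align}\label{bern}
\|f\|_{\infty}+\lambda^{-1/2}\Lip(f)\leq C\lambda^{m/4}\|f\|_{2}.
\end{align}

The next proposition says that Weyl's law is uniform on $\mathcal{X}$. The heat kernel argument is that of \cite{AHT18}, carried out along a sequence of spaces.

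\begin{prop}\label{weyl}
As $\lambda\rightarrow\infty$, we have $N_{X}(\lambda)/N_{\Sp}(\lambda)\rightarrow\theta(X)$ uniformly in $X\in\mathcal{X}$.
\end{prop}

\begin{proof}
By compactness it suffices to consider a Gromov--Hausdorff convergent sequence $X_{i}\rightarrow X$ with $\theta(X_{i})\rightarrow\theta$. We claim that for every sequence $t_{i}\rightarrow0$,
\begin{align}\label{trace}
\int_{X_{i}}(4\pi t_{i})^{m/2}p_{t_{i}}(x,x)\longrightarrow\theta\Vol(\Sp).
\end{align}
Suppose first that $\theta>0$. The integrands are uniformly bounded by (F2) and the Bishop--Gromov inequality.
If $x_{i}\rightarrow x$ and $x$ has density $1$, then volume convergence, the Bishop--Gromov inequality and (F1) show that $(X_{i},t_{i}^{-1/2}\rho,x_{i})\rightarrow\R^{m}$. Hence the integrand at $x_{i}$ tends to $1$.
Almost every $x$ has density $1$ and the measures converge weakly, so (\ref{trace}) follows.

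If $\theta=0$, then for any $\sigma>0$ we can cover $X$ by finitely many balls whose radii satisfy $\sum r_{j}^{m}<\sigma$.
For large $i$, the space $X_{i}$ is covered by balls $B_{j}$ of radii $2r_{j}$, and $\Vol(B_{x}(\sqrt{t_{i}}))\geq(\sqrt{t_{i}}/4r_{j})^{m}\Vol(B_{j})$ for $x\in B_{j}$.
By (F2), the integral in (\ref{trace}) is then at most $C\sigma$. This proves the claim.

Given $\ell_{i}\rightarrow\infty$, apply (\ref{trace}) with $t_{i}=s/\ell_{i}$ for every $s>0$. The continuity theorem for Laplace transforms gives
$$\ell_{i}^{-m/2}N_{X_{i}}(\ell_{i})\rightarrow\frac{\theta\Vol(\Sp)}{(4\pi)^{m/2}\,\Gamma(\frac m2+1)}.$$
The same holds for $\Sp$ with $\theta=1$, and the proposition follows.
\end{proof}

\section{Harmonic functions on almost Euclidean cones}\label{s3}

In this section $Y$ is any noncollapsed $\mathrm{RCD}(0,n)$ space satisfying (\ref{pinch}), and $\eps>0$ is sufficiently small in terms of $n$.

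\begin{lem}\label{poisson}
Let $z\in Y$, and let $q_{z}$ solve $\Delta q_{z}=2n$ on $B_{z}(8)$ with $q_{z}-\rho_{z}^{2}\in W^{1,2}_{0}(B_{z}(8))$. Then $|q_z|\leq C$ and
$$\int_{B_{z}(8)}\bigl(|q_{z}-\rho_{z}^{2}|+|\nabla(q_{z}-\rho_{z}^{2})|^{2}\bigr)\leq C\eps,\qquad\Bo(q_{z})(B_{z}(4))\leq C\eps.$$
\end{lem}

\begin{proof}
Write $q=q_{z}$ and $B=B_{z}(8)$. If $\chi$ is a fixed smooth function vanishing near $+\infty$, then (\ref{pinch}) and integration by parts in the radius give
\begin{align}\label{radial}
\int_{Y}\chi(\rho_{z}^{2})=\int_{\R^{n}}\chi(|x|^{2})\,dx+O(\eps).
\end{align}
The measure $\sigma=2n\Vol-\Delta\rho_{z}^{2}$ is nonnegative. By (\ref{radial}),
$$\int\chi(\rho_{z}^{2})\,d\sigma=\int_{Y}\bigl(2n\chi(\rho_{z}^{2})+4\rho_{z}^{2}\chi'(\rho_{z}^{2})\bigr)=O(\eps),$$
because the corresponding Euclidean integral vanishes. Hence $\sigma(B)\leq C\eps$.

The function $\phi=(64-q)/2n\in W^{1,2}_{0}(B)$ solves $-\Delta\phi=1$, so $0\leq\phi\leq C$ by the standard supremum estimate (Theorem 4.1 in \cite{BM95}).
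The function $s=\rho_{z}^{2}-q\in W^{1,2}_{0}(B)$ solves $-\Delta s=\sigma$, so $s\geq0$; it is bounded by $C$ because $\phi$ is.
Testing the equation for $s$ with $s$ and with $\phi$, we get
$$\int_{B}|\nabla s|^{2}\leq C\sigma(B),\qquad\int_{B}s=\int_{B}\langle\nabla\phi,\nabla s\rangle\leq C\sigma(B).$$
This proves the first estimate.

By (F3), $|\nabla q|\leq C$ on $B_{z}(7)$. Thus $0\leq s\leq1$ on $B_{z}(6)$ when $\eps$ is small. Put $\zeta=|\nabla q|^{2}-4q$. Since $|\nabla\rho_{z}^{2}|^{2}=4\rho_{z}^{2}$, we have
$$\int_{B_{z}(6)}\zeta^{2}\leq C\eps,\qquad\Delta\zeta=2\Bo(q).$$
Fix a smooth $\chi\geq0$ that equals $1$ on $(-\infty,16]$ and $0$ on $[25,\infty)$. Let $\psi(t)=2n\chi'(t)+4t\chi''(t)$, and let $\psi_{1}$ be the primitive of $\psi$ that vanishes on $[25,\infty)$.
On $B_{z}(6)$ the functions $\chi(q)$ and $\psi_{1}(q)$ have compact support, and $\chi(q)=1$ on $B_{z}(4)$. Moreover $\Delta\chi(q)=\psi(q)+\chi''(q)\zeta$. Integrating over $B_z(6)$, we find
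$$2\Bo(q)(B_{z}(4))\leq\int\zeta\,\Delta\chi(q)=\int\psi(q)\zeta+O(\eps).$$
Since $\int\psi(q)|\nabla q|^{2}=-2n\int\psi_{1}(q)$, the last integral equals $-\int\Theta(q)$, where $\Theta(t)=2n\psi_{1}(t)+4t\psi(t)$.
By the first estimate and (\ref{radial}),
$$\int\Theta(q)=\int_{\R^{n}}\Theta(|x|^{2})\,dx+O(\eps).$$
The Euclidean integral vanishes, since $\Theta(|x|^{2})=\mathrm{div}(2\psi_{1}(|x|^{2})x)$.
\end{proof}

For a harmonic function $U$ and a fixed point $y$, put $E_{U}(r)=r^{2-n}\Bo(U)(B_{y}(r))$.

\begin{prop}\label{decay}
If $U$ is harmonic in a neighborhood of the closure of $B_{y}(r)$, then
$$E_{U}(r/4)\leq\tfrac{1}{2}E_{U}(r)+C\eps\fint_{B_{y}(r)}|\nabla U|^{2}.$$
\end{prop}

\begin{proof}
By scaling we may take $r=1$. If the statement fails, there are $(Y_{i},y_{i})$, $\eps_{i}\rightarrow0$ and $U_{i}$ with
\begin{align}\label{contra}
E_{U_{i}}(1/4)>\tfrac{1}{2}E_{U_{i}}(1)+i\eps_{i}\int_{B_{i}}|\nabla U_{i}|^{2},\qquad B_{i}=B_{y_{i}}(1).
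\end{align}
By (F1), $(Y_{i},y_{i})\rightarrow(\R^{n},0)$. Choose $z_{i,1},\ldots,z_{i,n}$ converging to the standard basis, and put
$$v_{i,j}=\tfrac{1}{2}(1+q_{y_{i}}-q_{z_{i,j}}).$$
These functions are harmonic on $B_{y_{i}}(2)$. By Lemma \ref{poisson} and (F3), they converge to the coordinate functions and satisfy $\Bo(v_{i,j})(B_{i})\leq C\eps_{i}$.

Subtract from $U_{i}$ a linear combination of the $v_{i,j}$ so that the remainder $f_{i}$ satisfies $\int_{B_{i}}\langle\nabla f_{i},\nabla v_{i,j}\rangle=0$ for all $j$.
The squares of the coefficients are at most $C\int_{B_{i}}|\nabla U_{i}|^{2}$. So (\ref{contra}) gives $\Bo(U_{i}-f_{i})(B_{i})=o(E_{U_{i}}(1/4))$. By the triangle inequality, for large $i$,
\begin{align}\label{contra2}
0<E_{f_{i}}(1)\leq3E_{f_{i}}(1/4).
\end{align}
Normalize $f_i$ so that $f_{i}(y_{i})=0$ and $\int_{B_{i}}|\nabla f_{i}|^{2}=1$.
By (F3), a subsequence converges to a harmonic function $f$ on $B_{0}(1)\subset\R^{n}$.
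The gradients $\nabla v_{i,j}$ are uniformly bounded on $B_i$, and thin annuli have small volume. Hence the orthogonality passes to the limit, and $\int_{B_{0}(1)}\nabla f=0$.

For $\phi\in C^{\infty}_{c}(B_{0}(1))$ put $\phi_{i}=\phi(v_{i,1},\ldots,v_{i,n})$. For large $i$ this function has compact support in $B_{i}$. By the chain rule and (F3),
$$\int\phi_{i}\,d\Bo(f_{i})=\frac12\int|\nabla f_{i}|^{2}\Delta\phi_{i}\longrightarrow\frac12\int|\nabla f|^{2}\Delta\phi=\int\phi\,|\nabla^{2}f|^{2}.$$
Thus $\Bo(f_{i})$ converges weakly to $|\nabla^{2}f|^{2}dx$ inside the unit ball. Using (\ref{contra2}) and then the subharmonicity of $|\nabla^{2}f|^{2}$, we obtain
$$\int_{B_{0}(1)}|\nabla^{2}f|^{2}\leq3\cdot4^{n-2}\int_{B_{0}(1/4)}|\nabla^{2}f|^{2}\leq\frac{3}{16}\int_{B_{0}(1)}|\nabla^{2}f|^{2}.$$
The middle term is finite. So $f$ is affine, and therefore constant.

Now (\ref{contra2}) gives $E_{f_{i}}(1)\rightarrow0$. By (F4) and the Poincar\'e inequality on $B_{i}$, the difference between $|\nabla f_{i}|$ and its mean tends to $0$ in $L^{2}(B_{i})$.
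By the normalization, the means tend to $\omega_{n}^{-1/2}$. This contradicts $\int_{B_{y_{i}}(1/2)}|\nabla f_{i}|^{2}\rightarrow0$.
\end{proof}

\section{Passing to the sphere}\label{s4}

In this section $X\in\mathcal{X}$, and $\eps=1-\theta(X)$ is positive and sufficiently small in terms of $m$.

\begin{lem}\label{first}
We have $m\leq\lambda_{1}\leq\lambda_{m+1}\leq m+C\eps$.
\end{lem}

\begin{proof}
The lower bound is Lichnerowicz's inequality \cite{EKS15}.
By Laplacian comparison, $\Delta\cos\rho_{z}+m\cos\rho_{z}\Vol$ is a nonnegative measure. Its mass is $m\int_{X}\cos\rho_{z}$. This is $O(\eps)$, since the volume of each ball lies between $1-\eps$ and $1$ times its value on the sphere.

As $X$ is close to $\Sp$, we can choose $z_{1},\ldots,z_{m+1}$ close to an orthonormal basis of $\R^{m+1}$. Then $f=\sum c_{j}\cos\rho_{z_{j}}$ satisfies $\int_X(f-\fint f)^{2}\geq|c|^{2}/C$ and $|\fint f|\leq C\eps|c|$. Therefore
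$$\int_{X}|\nabla f|^{2}\leq m\int_{X}f^{2}+C\eps|c|^{2}\leq(m+C\eps)\int_{X}\Bigl(f-\fint f\Bigr)^{2},$$
and the min-max principle gives the upper bound.
\end{proof}

Let $u=(u_{1},\ldots,u_{m+1})$ consist of eigenfunctions for $\lambda_{1},\ldots,\lambda_{m+1}$, normalized by $\fint u_{j}u_{k}=\delta_{jk}/(m+1)$.
By (\ref{bern}), $|u|+\Lip(u)\leq C$. Define a symmetric matrix function on $X$ by
$$P_{jk}=\langle\nabla u_{j},\nabla u_{k}\rangle+u_{j}u_{k}-\delta_{jk}.$$
On the round sphere this function vanishes.

\begin{prop}\label{linear}
For $2\leq p<\infty$ and $0<t\leq1$ we have
$$\|P\|_{p}\leq Cp\,\eps,\qquad\|P-e^{t\Delta}P\|_{2}\leq C\eps\sqrt{t}.$$
\end{prop}

\begin{proof}
The functions $U_{j}=r^{\alpha_{j}}u_{j}$ are harmonic on $Y=C(X)$, and $1\leq\alpha_{j}\leq1+C\eps$ by Lemma \ref{first}. Fix $j,k$. Then $\langle\nabla U_{j},\nabla U_{k}\rangle=r^{\beta}G$, where
$$\beta=\alpha_{j}+\alpha_{k}-2=O(\eps),\qquad G=\langle\nabla u_{j},\nabla u_{k}\rangle+\alpha_{j}\alpha_{k}u_{j}u_{k}\in W^{1,2}(X).$$
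By polarization, the measure $\nu=\Delta\langle\nabla U_{j},\nabla U_{k}\rangle$ satisfies $|\nu|\leq\Bo(U_{j})+\Bo(U_{k})$.
For $\phi\in C_{c}^{\infty}(0,\infty)$ and Lipschitz $\psi$ on $X$,
\begin{align}\label{sep}
-\int_{Y}\phi\psi\,d\nu=\beta\int\phi'r^{\beta+m-1}dr\int_{X}\psi G+\int\phi\,r^{\beta+m-2}dr\int_{X}\langle\nabla\psi,\nabla G\rangle.
\end{align}
Taking $j=k$ and $\psi=1$ shows that $\Bo(U_{j})(\{\frac12\leq r\leq\frac52\})\leq C\eps$. Also $|\nabla U_{j}|\leq C$ on this annulus. Iterating Proposition \ref{decay}, we get
$$\Bo(U_{j})(B_{y}(s))\leq C\eps s^{n-2}\qquad\text{for }1\leq r(y)\leq2,\ 0<s\leq\tfrac12.$$

Now fix a nonzero $\phi\geq0$ supported in $(1,2)$. Let $|\psi|\leq1$ be supported in a ball $B_{x}(s)\subset X$ with $s\leq1/20$.
The support of $\phi\psi$ is covered by $C/s$ balls of radius $10s$ with centers in $\{1\leq r\leq 2\}$. So (\ref{sep}) gives
$$\Bigl|\int_{X}\langle\nabla\psi,\nabla G\rangle\Bigr|\leq C\eps s^{n-3}+C\eps s^{m}\leq C\eps s^{m-2}.$$
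The Laplacian of $G-P_{jk}=\delta_{jk}+(\alpha_{j}\alpha_{k}-1)u_{j}u_{k}$ is bounded by $C\eps$. Hence $\Delta P$ is a measure, and
$$|\Delta P|(B_{x}(s))\leq C\eps s^{m-2}\qquad\text{for all }x\in X,\ s>0.$$

By (F2), for $t\leq1$ we have $\|e^{t\Delta}\Delta P\|_{\infty}\leq C\eps/t$ and $\|e^{t\Delta}\Delta P\|_{1}\leq C\eps$. Therefore $\|e^{t\Delta}\Delta P\|_{p}\leq C\eps t^{-1+1/p}$, and integration in $t$ yields
$$\|P-e^{t\Delta}P\|_{p}\leq Cp\,\eps\,t^{1/p}.$$
Since $\Delta P$ has integral zero and $\lambda_{1}\geq m$, we also have $\|e^{t\Delta}\Delta P\|_{\infty}\leq C\eps e^{-mt}$ for $t\geq1$. Thus $\|e^{\Delta}P-\fint P\|_{\infty}\leq C\eps$.
Finally, $\fint P_{jk}=\delta_{jk}(\lambda_{j}-m)/(m+1)=O(\eps)$.
\end{proof}

By (F3) and Lemma \ref{first}, as $\eps\rightarrow0$ the map $u$ subconverges uniformly to the inclusion $\Sp\subset\R^{m+1}$, up to an orthogonal transformation.
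By Theorem 1.3 of \cite{HP23}, if $X$ is sufficiently close to $\Sp$, then
$$\Phi=u/|u|:X\rightarrow\Sp$$
is a $2$-Lipschitz homeomorphism.

By a \emph{perturbation} we mean a pair $w=(a,b)$, where $a$ is a measurable symmetric $2$-tensor and $b$ a measurable function on $\Sp$. We put $|w|=\max(|a|,|b|)$, with $|a|$ the operator norm, and
$$\mathfrak{m}(w)=\fint_{\Sp}\Bigl(\frac{\tr a}{m}-b\Bigr).$$

\begin{prop}\label{chart}
There are a compact set $\Omega\subset X$ and a perturbation $w=(a,b)$, vanishing outside $\Omega'=\Phi(\Omega)$, with the following properties.
\begin{enumerate}
\item The map $\Psi=\Phi^{-1}|_{\Omega'}$ is $2$-Lipschitz for the Euclidean distance on $\Omega'$, and
$$\Vol(X\setminus\Omega)+\Vol(\Sp\setminus\Omega')\leq C\eps^{m+3},\qquad\|w\|_{\infty}\leq C\log(1/\eps).$$
\item If $f$ and $F$ are Lipschitz functions on $X$ and $\Sp$ with $f\circ\Psi=F$ on $\Omega'$, then
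$$\int_{\Omega}f^{2}=\int_{\Omega'}(1+\eps b)F^{2},\qquad\int_{\Omega}|\nabla f|^{2}=\int_{\Omega'}\bigl(|\nabla F|^{2}+\eps a(\nabla F,\nabla F)\bigr).$$
\item For any sequence of spaces with $\eps_{i}\rightarrow0$, a subsequence of the $w_{i}$ converges in $L^{2}(\Sp)$, and the limit $w_\infty$ satisfies $\mathfrak{m}(w_\infty)=2/m$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal{M}(x)=\sup_{r>0}\fint_{B_{x}(r)}|P|$, which is lower semicontinuous. By Proposition \ref{linear} and the maximal inequality, $\|\mathcal{M}\|_{p}\leq C_{1}p\eps$ for $p\geq2$, where $C_1=C_1(m)$. Take
$$p=(m+3)\log(1/\eps),\qquad\eta=eC_{1}p\eps,\qquad\Omega=\{\mathcal{M}\leq\eta\}.$$
Then $\Vol(X\setminus\Omega)\leq e^{-p}=\eps^{m+3}$, and $|P|\leq\eta$ almost everywhere on $\Omega$. Since $\Phi$ is Lipschitz and onto, $\Vol(\Sp\setminus\Omega')\leq C\eps^{m+3}$.

Suppose that the Lipschitz bound for $\Psi$ fails along a sequence with $\eps_{i}\rightarrow0$. Then there are $x_{i},x_{i}'\in\Omega_{i}$ with $|\Phi_{i}(x_{i})-\Phi_{i}(x_{i}')|<r_{i}/2$, where $r_{i}=\rho(x_{i},x_{i}')$.
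The uniform convergence of the eigenfunction maps $u^{(i)}$ forces $r_{i}\rightarrow0$. We may assume that $u^{(i)}(x_{i})\rightarrow y\in\Sp$.
By (F1), $(X_{i},r_{i}^{-1}\rho,x_{i})\rightarrow\R^{m}$. By (F3), the maps $(u^{(i)}-u^{(i)}(x_{i}))/r_{i}$ subconverge to a Lipschitz harmonic map $L:\R^{m}\rightarrow\R^{m+1}$, which must be linear.
Since $\fint_{B_{x_{i}}(r_{i})}|P|\rightarrow0$, we have $LL^{T}=I-yy^{T}$. Thus $L$ is an isometry onto $y^{\perp}$. It follows that $|\Phi_{i}(x_{i})-\Phi_{i}(x_{i}')|/r_{i}\rightarrow1$, a contradiction.

For $y\in\Omega'$, regard the matrix $A(y)=(\langle\nabla\Phi_{j},\nabla\Phi_{k}\rangle)(\Psi(y))$ as a quadratic form on $T_{y}\Sp$.
By \cite{Ki94}, the bi-Lipschitz map $\Psi$ has a metric differential at almost every $y$, and this is a norm on $T_{y}\Sp$.
Let $f$ and $F$ be as in (2). By \cite{C99}, $|\nabla f|$ agrees almost everywhere with the pointwise Lipschitz constant of $f$, which at density points of $\Omega$ is that of $f|_{\Omega}$. So $|\nabla f|\circ\Psi$ is the dual norm of $dF$ almost everywhere.
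Taking for $F$ a countable dense set of linear functions, we see that the square of this dual norm is $A$.
By the area formula \cite{Ki94}, the Jacobian of $\Psi$ is $\varrho=(\det A)^{-1/2}$. Thus (2) holds if we define, on $\Omega'$,
$$\eps b=\varrho-1,\qquad\eps a=\varrho A-I.$$

The matrix $I+P-uu^{T}=(\langle\nabla u_{j},\nabla u_{k}\rangle)$ has rank at most $m$ almost everywhere. Hence $u^{T}(I+P)^{-1}u=1$ almost everywhere on $\Omega$, and so $|u|^{-2}=1-P(y,y)+O(\eta^{2})$, where $y=u/|u|$.
By the chain rule,
\begin{align}\label{expand}
A=|u|^{-2}(I+P)|_{y^{\perp}}=I+P|_{y^{\perp}}-P(y,y)I+O(\eta^{2}).
\end{align}
In particular $\eps|w|\leq C\eta$, which completes the proof of (1).

By (\ref{expand}), on $\Omega'$ we have $w(y)=\ell_{y}(\eps^{-1}P(\Psi(y)))+O(\eta^{2}/\eps)$, where $\ell_{y}$ is a fixed linear map depending smoothly on $y$. Note that $\eta^{2}/\eps\rightarrow0$ as $\eps\to0$.
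For fixed $t$, the function $\eps^{-1}(e^{t\Delta}P)\circ\Psi$ has supremum and Lipschitz constant at most $C(m,t)$, by (F2) and Proposition \ref{linear}. So it has an extension to $\Sp$ with such bounds. It differs from $\eps^{-1}P\circ\Psi$ by at most $C\sqrt{t}$ in $L^{2}(\Omega')$.
Since $\Vol(\Sp\setminus\Omega')\rightarrow0$, the Arzel\`a--Ascoli theorem shows that the sequence $w_{i}$ is totally bounded in $L^{2}$.

Finally, $\eps b=-\frac12\tr(A-I)+O(\eta^{2})$ on $\Omega'$. Hence
$$\eps\Bigl(\frac{\tr a}{m}-b\Bigr)=\frac{\varrho}{m}\tr(A-I)=-\frac{2}{m}\eps b+O(\eta^{2}).$$
On the other hand, $\eps\int b=\Vol(\Omega)-\Vol(\Omega')=-\eps\Vol(\Sp)+O(\eps^{m+3})$. Therefore $\mathfrak{m}(w_{i})\rightarrow2/m$.
\end{proof}

Given $\eps>0$, $\lambda\geq1$ and a bounded perturbation $w=(a,b)$, define quadratic forms on $W^{1,2}(\Sp)$ by
\begin{align*}
\mathcal{V}_{w}(F)&=\int_{\Sp}\bigl(a(\nabla F,\nabla F)-\lambda bF^{2}\bigr),\\
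Q_{w}(F)&=\int_{\Sp}\bigl(|\nabla F|^{2}-\lambda F^{2}\bigr)+\eps\mathcal{V}_{w}(F).
\end{align*}
Let $\ind(\eps,\lambda,w)$ be the largest dimension of a subspace on which $Q_{w}\leq0$.

\begin{prop}\label{transfer}
Let $(a,b)$ be given by Proposition \ref{chart}, and put $\tilde{w}=(a,b+2\eps)$. Then for all $\lambda\geq1$,
$$N_{X}(\lambda)\leq\ind(\eps,\lambda,\tilde{w})+C\eps^{m+1}\lambda^{m/2}.$$
\end{prop}

\begin{proof}
Let $N=N_{X}(\lambda)$ and $f=(\varphi_{0},\ldots,\varphi_{N-1}):X\rightarrow\R^{N}$.
Applying (\ref{bern}) to $c\cdot f$ for all unit vectors $c$, we get $|f|^{2}\leq C\lambda^{m/2}$ and $\Lip(f)^{2}\leq C\lambda^{1+m/2}$.
By Kirszbraun's theorem, $f\circ\Psi$ extends to a map $F:\Sp\rightarrow\R^{N}$ with $\Lip(F)\leq2\Lip(f)$. Its components satisfy $\sum_{j}|\nabla F_{j}|^{2}\leq m\Lip(F)^{2}$.
Hence the nonnegative quadratic form
$$R(c)=\int_{X\setminus\Omega}(c\cdot f)^{2}+\lambda^{-1}\int_{\Sp\setminus\Omega'}|\nabla(c\cdot F)|^{2},\qquad c\in\R^{N},$$
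has trace at most $C\eps^{m+3}\lambda^{m/2}$. So $R(c)\leq\eps^{2}|c|^{2}$ on a subspace of codimension at most $C\eps^{m+1}\lambda^{m/2}$.

For $c$ in this subspace, Proposition \ref{chart} gives $\int_{\Sp}(c\cdot F)^{2}\geq|c|^{2}/2$. In particular $c\mapsto c\cdot F$ is injective there. Since $\int_{X}|\nabla(c\cdot f)|^{2}\leq\lambda\int_{X}(c\cdot f)^{2}$, the same proposition gives
$$Q_{\tilde{w}}(c\cdot F)\leq\lambda R(c)-2\eps^{2}\lambda\int_{\Sp}(c\cdot F)^{2}\leq0.$$
This proves the proposition.
\end{proof}

\section{Counting eigenvalues on the sphere}\label{s5}

This section is devoted to the following proposition. No relation between $\eps_{i}$ and $d_{i}$ is assumed.

\begin{prop}\label{count}
Let $0<\eps_{i}\rightarrow0$ and let $d_{i}$ be positive integers. Let $w_{i}$ be bounded perturbations such that $\eps_{i}\|w_{i}\|_{\infty}\rightarrow0$ and $w_{i}\rightarrow w$ in $L^{2}$, where $\mathfrak{m}(w)=2/m$. Then $N_{i}=\ind(\eps_{i},\Lambda_{d_{i}},w_{i})$ satisfies
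\begin{align}\label{liminf}
\liminf_{i\rightarrow\infty}\frac{D_{d_{i}}-N_{i}}{\eps_{i}D_{d_{i}}}\geq1,\qquad\liminf_{i\rightarrow\infty}\frac{D_{d_{i}}-N_{i}}{\mu_{d_{i}}}>0.
\end{align}
\end{prop}

We work with complex valued functions and extend all forms as Hermitian forms. For $0<\eps\leq1$ and an integer $d\geq1$, put
$$\sH=-\Delta_{\Sp},\qquad\lambda=\Lambda_{d},\qquad\sW=|\sH-\lambda|+\eps\lambda,\qquad\|F\|_{*}^{2}=\langle\sW F,F\rangle.$$
We will use the elementary inequalities
\begin{align}\label{elem}
\eps(\sH+\lambda)\leq2\sW,\qquad|\Lambda_{k}-\lambda|\geq|k-d|\lambda/d.
\end{align}

Let $\sJ$ be an $SO(m+1)$-equivariant linear map from a finite sum of the spaces $\mathcal{E}_{k}$ to the sections of the bundle $T_{\mathbb C}\Sp\oplus\mathbb{C}$. Let $v$ be a bounded Hermitian endomorphism of this bundle. Then
\begin{align}\label{HS}
\|\sJ^{*}v\sJ\|_{HS}^{2}\leq\tr\bigl(v(\sJ\sJ^{*})^{2}v\bigr)\leq\tr\bigl((\sJ^{*}\sJ)^{2}\bigr)\fint_{\Sp}|v|^{2}.
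\end{align}
The first inequality is the Cauchy--Schwarz inequality for the trace. The second holds because, on the diagonal, the kernel of $(\sJ\sJ^{*})^{2}$ is nonnegative and has constant trace.

\begin{lem}\label{rough}
Let $\tau>0$ and let $w$ be a perturbation with $6\eps\|w\|_{\infty}\leq\tau$. Then $\eps|\mathcal{V}_{w}(F)|\leq\tau\|F\|_{*}^{2}$ on a subspace of $W^{1,2}(\Sp)$ of codimension at most
$$C\tau^{-2}\|w\|_{2}^{2}\,(1+\eps d)\mu_{d}.$$
\end{lem}

\begin{proof}
Put $T(F)=\eps\int|w|(|\nabla F|^{2}+\lambda|F|^{2})$. Write $F=F'+F''$, where $F'$ is the projection to the sum $\mathcal{E}$ of the eigenspaces with $\Lambda_{k}\leq2\lambda$. Then
$$\eps|\mathcal{V}_{w}(F)|\leq2T(F')+2T(F'').$$
On $\mathcal{E}^{\perp}$ we have $\sH+\lambda\leq3\sW$, so $T(F'')\leq\frac{\tau}{2}\|F''\|_{*}^{2}$.

For $G\in\mathcal{E}$ let $\sJ G=\sqrt{\eps}\,(\nabla\sW^{-1/2}G,\sqrt{\lambda}\,\sW^{-1/2}G)$. Only indices $k\leq2d$ occur in $\mathcal E$. So (\ref{elem}) gives
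\begin{align*}
\tr\bigl((\sJ^{*}\sJ)^{2}\bigr)&=\sum_{\Lambda_{k}\leq2\lambda}\mu_{k}\Bigl(\frac{\eps(\Lambda_{k}+\lambda)}{|\Lambda_{k}-\lambda|+\eps\lambda}\Bigr)^{2}\\
&\leq C\mu_{d}\sum_{l\in\mathbb{Z}}\Bigl(\frac{\eps d}{|l|+\eps d}\Bigr)^{2}\leq C(1+\eps d)\mu_{d}.
\end{align*}
By (\ref{HS}), the number of eigenvalues of $\sJ^{*}|w|\sJ$ exceeding $\tau/2$ is at most the stated codimension.
If $\sW^{1/2}F'$ is orthogonal to the corresponding eigenvectors, then $T(F')\leq\frac{\tau}{2}\|F'\|_{*}^{2}$.
\end{proof}

The next lemma is a form of the averaging method of \cite{W77} and \cite{Gu78}. The facts about pseudodifferential operators used in the proof can be found in \cite{T81}.

\begin{lem}\label{average}
Let $w^{0}=(a,b)$ be a smooth perturbation. There are a symmetric operator $\bar{\sV}$ preserving every $\mathcal{E}_{k}$, and isomorphisms $\sZ=\sZ_{\eps}$ of $W^{1,2}(\Sp)$ for small $\eps$, with the following properties. The constants in (1) and (2) are independent of $\eps$ and $d$.
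\begin{enumerate}
\item $\|\sZ F\|_{*}^{2}\leq C_{0}\|F\|_{*}^{2}$, where $C_{0}=C_{0}(w^{0})\geq1$.
\item For every smooth perturbation $w^{1}$,
$$\bigl|Q_{w^{0}+w^{1}}(\sZ F)-\langle(\sH-\lambda+\eps\bar{\sV})F,F\rangle-\eps\mathcal{V}_{w^{1}}(F)\bigr|\leq C(w^{0},w^{1})\,\eps\|F\|_{*}^{2}.$$
\item The eigenvalues of $\bar{\sV}$ on $\mathcal{E}_{k}$ have the form $\Lambda_{k}s_{k,j}$, $1\leq j\leq\mu_{k}$, with $\sup_{k,j}|s_{k,j}|<\infty$. The probability measures $\kappa_{k}=\mu_{k}^{-1}\sum_{j}\delta_{s_{k,j}}$ converge weakly as $k\rightarrow\infty$, and for $k\geq1$,
$$\int s\,d\kappa_{k}=\mathfrak{m}(w^{0}),\qquad\int s^{2}\,d\kappa_{k}\leq4\fint_{\Sp}|w^{0}|^{2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
In this proof constants may depend on $w^0$, and those in estimates involving $w^1$ also on $w^1$.
Let $\sV$ be the symmetric second order differential operator with quadratic form $\int a(\nabla F,\nabla\bar F)-\mathrm{Re}\langle bF,\sH F\rangle$. Expanding in $\eps$, we find
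\begin{align}\label{gauge}
Q_{w^{0}}\bigl((1-\tfrac{\eps}{2}b)F\bigr)=\langle(\sH-\lambda+\eps\sV)F,F\rangle+O(\eps^{2})\langle(\sH+\lambda)F,F\rangle.
\end{align}
The operator $\sA=(\sH+(m-1)^{2}/4)^{1/2}$ is a classical pseudodifferential operator of order $1$. It acts on $\mathcal{E}_{k}$ as multiplication by $k+(m-1)/2$. Hence $\sV(t)=e^{\sqrt{-1}\,t\sA}\sV e^{-\sqrt{-1}\,t\sA}$ is $2\pi$-periodic. By Egorov's theorem,
$$\bar{\sV}=\frac{1}{2\pi}\int_{0}^{2\pi}\sV(t)\,dt,\qquad\sB=-\frac{\sqrt{-1}}{2\pi}\int_{0}^{2\pi}t\,\sV(t)\,dt$$
are classical operators of order $2$. The operator $\bar{\sV}$ is the block diagonal part of $\sV$ with respect to the $\mathcal E_k$. The operator $\sB$ is skew-symmetric, and integration by parts gives $[\sA,\sB]=\bar{\sV}-\sV$.

Define a skew-symmetric operator $\sS$ by dividing the $(k,l)$ block of $\sB$ by $k+l+m-1$. It is the unique solution of $\sA\sS+\sS\sA=\sB$.
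It is a pseudodifferential operator of order $1$. Indeed, this equation can be solved order by order up to a smoothing error, starting from $\frac12\sA^{-1}\sB$, and the blockwise division preserves smoothing operators. We have
$$[\sH,\sS]=[\sA,\sA\sS+\sS\sA]=\bar{\sV}-\sV.$$
The group $e^{\eps\sS}$ is unitary on $L^2$, and it is bounded on every Sobolev space for $|\eps|\leq1$. Commutators with $\sS$ do not raise the order. Thus Taylor's formula gives
$$e^{-\eps\sS}(\sH+\eps\sV)e^{\eps\sS}=\sH+\eps\bar{\sV}+O(\eps^{2})$$
as forms on $W^{1,2}$.

Put $\sZ=(1-\frac{\eps}{2}b)e^{\eps\sS}$. For the same reason,
$$\mathcal{V}_{w^{1}}(\sZ F)=\mathcal{V}_{w^{1}}(F)+O(\eps)\langle(\sH+\lambda)F,F\rangle.$$
Together with (\ref{gauge}) and (\ref{elem}), this proves (2).
Also $[\sH,\sZ]$ has norm $O(\eps)$ from $W^{2,2}$ to $L^{2}$. Hence
$$\|\sW\sZ F\|_{2}\leq C\bigl(\|(\sH-\lambda)F\|_{2}+\eps\|(\sH+\lambda)F\|_{2}\bigr)\leq C\|\sW F\|_{2}.$$
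Interpolation with $\|\sZ F\|_{2}\leq C\|F\|_{2}$ gives (1).

On $\mathcal{E}_{0}$ we have $\bar{\sV}=0$, and we put $s_{0,1}=0$. For $k\geq1$, the restriction of $\Lambda_{k}^{-1}\bar{\sV}$ to $\mathcal{E}_{k}$ is $\sJ^{*}(a\oplus(-b))\sJ$, where $\sJ F=(\Lambda_{k}^{-1/2}\nabla F,F)$ and $\sJ^{*}\sJ=2$.
This bounds the $s_{k,j}$, and (\ref{HS}) bounds the second moment.
An orthonormal basis $\{Y_{j}\}$ of $\mathcal{E}_{k}$ satisfies, by rotational invariance,
$$\sum_{j}|Y_{j}|^{2}=\frac{\mu_{k}}{\Vol(\Sp)},\qquad\sum_{j}a(\nabla Y_{j},\nabla\bar Y_{j})=\frac{\Lambda_{k}\mu_{k}}{\Vol(\Sp)}\,\frac{\tr a}{m}.$$
This gives the first moment.

Finally, for an integer $l\geq1$, average the conjugates of $(\sA^{-2}\bar{\sV})^{l}$ over $SO(m+1)$. This does not change the trace on $\mathcal{E}_{k}$. The result is a classical operator of order $0$. Its principal symbol is a constant $c_{l}$, because the group acts transitively on the unit cotangent bundle. So it equals $c_{l}$ plus an operator of order $-1$, and $\int s^{l}d\kappa_{k}\rightarrow c_{l}$. As the supports are uniformly bounded, the $\kappa_{k}$ converge weakly.
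\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
We write $\eps=\eps_{i}$, $d=d_{i}$ and $t=\eps d$. It suffices to treat subsequences along which either $t\rightarrow0$ or $t\geq t_{0}>0$.
The letter $K$ denotes positive constants depending only on $m$ and $\|w\|_{2}$.

\emph{Step 1: reduction to a diagonal operator.}
Fix $0<\tau<1/(10m)$. Choose a smooth $w^{0}$ with $\|w-w^{0}\|_{2}\leq\tau^{2}$ and $\mathfrak{m}(w^{0})=2/m$, and apply Lemma \ref{average} to it.
Then choose a smooth $w^{1}$ with $\|w-w^{0}-w^{1}\|_{2}\leq\tau^{2}/C_{0}$, and put $w_{i}^{2}=w_{i}-w^{0}-w^{1}$.
We have $\|w^{1}\|_{2}\leq2\tau^{2}$ and $\eps\|w_{i}^{2}\|_{\infty}\rightarrow0$, and $\|w_{i}^{2}\|_{2}\leq2\tau^{2}/C_{0}$ for large $i$.

Apply Lemma \ref{rough} to $w^{1}$ with parameter $\tau$, and to $w_{i}^{2}$ with parameter $\tau/C_{0}$. For large $i$ we obtain a subspace of codimension at most $C\tau^{2}(1+t)\mu_{d}$ on which
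$$\eps|\mathcal{V}_{w^{1}}(F)|\leq\tau\|F\|_{*}^{2},\qquad\eps|\mathcal{V}_{w_{i}^{2}}(\sZ F)|\leq\frac{\tau}{C_{0}}\|\sZ F\|_{*}^{2}\leq\tau\|F\|_{*}^{2}.$$
Here $C$ depends only on $m$; the second approximation $w^1$ was introduced for this purpose. By Lemma \ref{average}(2), on this subspace and for large $i$,
$$Q_{w_{i}}(\sZ F)\geq\langle(\sH-\lambda+\eps\bar{\sV}-3\tau\sW)F,F\rangle.$$
Put $x_{k}=(\Lambda_{k}-\lambda)/(\eps\lambda)$. The eigenvalues of the operator on the right, divided by $\eps\lambda$, are
$$x_{k}+(1+\eps x_{k})s_{k,j}-3\tau(|x_{k}|+1).$$
Let $L\geq1$ be a bound for the $|s_{k,j}|$. For large $i$ we have $\eps L\leq\tau$. Therefore
\begin{align}\label{red}
N_{i}\leq N_{i}'+C\tau^{2}(1+t)\mu_{d},
\end{align}
where $N_{i}'$ is the number of pairs $(k,j)$ with
\begin{align}\label{star}
x_{k}-4\tau|x_{k}|+s_{k,j}\leq3\tau.
\end{align}
By (\ref{elem}), $x_{k}\geq(k-d)/t$ for $k>d$. So (\ref{star}) fails whenever $k>d+3Lt$.

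\emph{Step 2: the case $t\rightarrow0$.}
For large $i$, no pair with $k>d$ satisfies (\ref{star}). Hence $D_{d}-N_{i}'\geq\mu_{d}\,\kappa_{d}\{s>3\tau\}$.
The measure $\kappa_{d}$ has mean $2/m$ and second moment at most $K$. Since $3\tau<1/m$, the Cauchy--Schwarz inequality gives $\kappa_{d}\{s>3\tau\}\geq1/(m^{2}K)$.
Choosing $\tau$ small in (\ref{red}), we obtain the second inequality in (\ref{liminf}). The first follows from it, because $\eps D_{d}\leq Ct\mu_{d}$.

\emph{Step 3: the case $t\geq t_{0}>0$.}
Now $d\rightarrow\infty$. Consider $k=d+l$ with $|l|\leq3Lt$. Then $|l|/d\leq3L\eps\rightarrow0$. So, uniformly in this range,
$$\mu_{k}/\mu_{d}\rightarrow1,\qquad x_{k}=(1+o(1))\,2l/t.$$
For large $i$, (\ref{star}) therefore implies $y-5\tau|y|\leq3\tau-s_{k,j}$, where $y=2l/t$. This in turn implies
$$y\leq f(s_{k,j}),\qquad\text{where }f(s)=-s+10\tau(1+|s|).$$
Let $\kappa=\lim\kappa_{k}$. By weak convergence, $\kappa_{k}\{f\geq y\}\leq\kappa\{f+\tau\geq y\}+o(1)$ as $k\rightarrow\infty$, uniformly in $y\in\R$.
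Put $z(s)=t(f(s)+\tau)/2$. Then $|z|\leq3Lt$ on the support of $\kappa$.

The indices $k<d-3Lt$ contribute a nonpositive amount to $N_{i}'-D_{d}$, and there are $O(t)$ integers $l$ with $|l|\leq3Lt$. Hence
\begin{align*}
\frac{N_{i}'-D_{d}}{\mu_{d}}&\leq\sum_{|l|\leq3Lt}\bigl(\kappa\{z\geq l\}-\mathbf{1}_{\{l\leq0\}}\bigr)+o(t)=\int\lfloor z\rfloor\,d\kappa+o(t)\\
&\leq\int z\,d\kappa+o(t)\leq-\frac{t}{m}+K\tau t+o(t).
\end{align*}
The last step uses $\int s\,d\kappa=2/m$ and $\int|s|\,d\kappa\leq K$. Combining this with (\ref{red}), we get
$$\liminf_{i\rightarrow\infty}\frac{D_{d}-N_{i}}{t\mu_{d}}\geq\frac{1}{m}-K\tau-C\tau^{2}(1+t_{0}^{-1}).$$
Let $\tau\rightarrow0$. Since $t\mu_{d}/m\sim\eps D_{d}$ and $t\geq t_{0}$, both inequalities in (\ref{liminf}) follow.
\end{proof}

\section{Completing the proofs}\label{s6}

\begin{proof}[Proof of Theorem \ref{compact}]
If $\theta=1$, then $X=\Sp$ by (F1), and there is nothing to prove.

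Take any sequence $X_{i}\in\mathcal{X}$ with $0<\eps_{i}=1-\theta(X_{i})\rightarrow0$, and any positive integers $d_{i}$.
By Proposition \ref{chart}, after passing to a subsequence, the perturbations $\tilde{w}_{i}$ of Proposition \ref{transfer} satisfy the hypotheses of Proposition \ref{count}.
Proposition \ref{transfer} gives
$$N_{X_{i}}(\Lambda_{d_{i}})\leq N_{i}+C\eps_{i}^{m+1}D_{d_{i}}.$$
By the first inequality in (\ref{liminf}), the last term is $o(D_{d_{i}}-N_{i})$. So along the subsequence, (\ref{liminf}) also holds with $N_{X_{i}}(\Lambda_{d_{i}})$ in place of $N_{i}$.

Arguing by contradiction, we conclude that there is $\eps_{0}(m,\delta)>0$ such that (\ref{compact1}) holds for all integers $d\geq1$ when $1-\theta\leq\eps_{0}$.
Likewise there are $\eps_{1}(m)>0$ and $c(m)>0$ such that (\ref{compact2}) holds for all integers $d\geq1$ when $0<1-\theta\leq\eps_{1}$. We may assume that $\delta\leq\frac12$ and $\eps_{0}\leq\eps_{1}<1$.

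By Proposition \ref{weyl}, there is $d_{0}$ such that $N_{X}(\Lambda_{d})\leq(\theta+\delta\eps_{0})D_{d}$ for all $X\in\mathcal{X}$ and all $d\geq d_{0}$. This gives (\ref{compact1}) when $1-\theta\geq\eps_{0}$.
If $1-\theta\geq\eps_{1}$ and $d\geq d_0$, then (\ref{compact1}) gives $N_{X}(\Lambda_{d})\leq(1-\eps_{1}/2)D_{d}$. This implies (\ref{compact2}), after decreasing $c(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
If $\theta=1$, then $M=\R^{n}$. If $\theta=0$, both estimates hold for $d\geq d_0(n,\delta)$ by Theorem \ref{thmCM}.
If $0<\theta<1$, then $h_{d}(M)\leq N_{X}(\Lambda_{d})$ by Theorem \ref{thmHuang}, where $X\in\mathcal{X}$ and $\theta(X)=\theta$. Now apply Theorem \ref{compact}.
The corollary follows with $d(n)=d_{0}(n,\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
We may assume that $\eps=1-\theta>0$. Put $\eta=\eps\log(1/\eps)$ and $\gamma=d+\frac12$. By taking $c$ small we can make $\eps$ and $\eta d$ as small as we wish.
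Let $C(X)$ be any tangent cone at infinity of $M$. We claim that
\begin{align}\label{gap}
N_{X}(\Lambda_{\gamma})=D_{d},\qquad\text{and }\Lambda_{\gamma}\text{ is not an eigenvalue of }X.
\end{align}

Both $\Lambda_{d+1}/\Lambda_{\gamma}$ and $\Lambda_{\gamma}/\Lambda_{d}$ are at least $1+1/(3d)$.
Since $\eps|\tilde{w}|\leq C\eta$, the form $Q_{\tilde{w}}$ with $\lambda=\Lambda_{\gamma}$ is positive definite on the orthogonal complement of $\mathcal{E}_{0}\oplus\cdots\oplus\mathcal{E}_{d}$.
The error term in Proposition \ref{transfer} is less than $1$, so $N_{X}(\Lambda_{\gamma})\leq D_{d}$.
Conversely, let $F\in\mathcal{E}_{0}\oplus\cdots\oplus\mathcal{E}_{d}$ be nonzero. By Proposition \ref{chart} and (\ref{bern}) on the sphere, the Rayleigh quotient of $F\circ\Phi$ is at most
$$(1+C\eta+C\eps^{m+3}d^{m})\Lambda_{d}<\Lambda_{\gamma}.$$
So $X$ has at least $D_{d}$ eigenvalues strictly below $\Lambda_{\gamma}$. This proves (\ref{gap}).

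The rest is the three circles argument of Ding \cite{D04} and Xu \cite{X16}, used as in \cite{Hu23}.
Put $J_{u}(r)=\fint_{B_{p}(r)}u^{2}$. We claim that there is $T$ such that, for all $r\geq T$ and all harmonic functions $u$ on $M$,
\begin{align}\label{three}
J_{u}(r)>4^{\gamma}J_{u}(r/2)\quad\Longrightarrow\quad J_{u}(2r)>4^{\gamma}J_{u}(r).
\end{align}
Otherwise, blowing down and using (F3), we obtain a harmonic function $v$ on the ball of radius $2$ about the vertex of a tangent cone, with
$$J_{v}(1)=1,\qquad J_{v}(1/2)\leq4^{-\gamma},\qquad J_{v}(2)\leq4^{\gamma}.$$
The expansion of $v$ gives $J_{v}(r)=\sum c_{j}r^{2\alpha_{j}}$ with $c_{j}\geq0$ and $\sum c_{j}=1$. Then $\sum c_{j}(4^{\alpha_{j}-\gamma}+4^{\gamma-\alpha_{j}}-2)\leq0$. This is impossible, since no $\alpha_{j}$ equals $\gamma$.

Let $u\in\mathcal{H}_{d}(M)$. Since $d<\gamma$, iteration of (\ref{three}) shows that $J_{u}(2r)\leq4^{\gamma}J_{u}(r)$ for all $r\geq T$.
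Take $r_{i}\rightarrow\infty$, and for each $i$ choose a basis of $\mathcal{H}_{d}(M)$ that is orthonormal for the averaged $L^{2}$ product on $B_{p}(r_{i})$.
After blowing down along a subsequence, we obtain $h_{d}(M)$ linearly independent harmonic functions $v$ on a tangent cone $C(X)$, each with $J_{v}(2^{k})\leq4^{\gamma k}$ for all $k\geq0$.
Their expansions involve only exponents $\alpha_{j}\leq\gamma$. Hence $h_{d}(M)\leq N_{X}(\Lambda_{\gamma})=D_{d}$.
\end{proof}

\begin{rem}
The degree in Theorem \ref{main} has to be an integer. Fix an integer $d\geq1$, and let $M$ be rotationally symmetric with $\theta<1$ close enough to $1$. By (\ref{gap}), and since $h_{\gamma}(M)=N_{X}(\Lambda_{\gamma})$ whenever $\Lambda_\gamma$ is not an eigenvalue of $X$ (see \cite{Hu23}), we have $h_{d+1/2}(M)=h_{d+1/2}(\R^{n})$.
\end{rem}

\begin{rem}
The constants $d_{0}$ and $\eps_{0}$ come from compactness arguments and are not explicit. The proof does not cover the finitely many degrees $2\leq d<d(n)$ when $\theta$ is not close to $1$. We do not know whether Question \ref{quesYau} has a positive answer in those degrees for manifolds with a unique tangent cone at infinity.
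\end{rem}

\begin{thebibliography}{CCM95}

\bibitem[AGS14]{AGS14} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

\bibitem[AH18]{AH18} L. Ambrosio, S. Honda, \emph{Local spectral convergence in $\mathrm{RCD}^{*}(K,N)$ spaces}, Nonlinear Anal. 177 (2018).

\bibitem[AHT18]{AHT18} L. Ambrosio, S. Honda, D. Tewodrose, \emph{Short-time behavior of the heat kernel and Weyl's law on $\mathrm{RCD}^{*}(K,N)$ spaces}, Ann. Global Anal. Geom. 53 (2018).

\bibitem[BM95]{BM95} M. Biroli, U. Mosco, \emph{A Saint-Venant type principle for Dirichlet forms on discontinuous media}, Ann. Mat. Pura Appl. 169 (1995).

\bibitem[CL26]{CL26} X. Cai, M. Lai, \emph{Dimension of polynomial growth harmonic functions on locally conformally flat manifolds with nonnegative Ricci curvature}, arXiv:2608.04553.

\bibitem[C99]{C99} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).

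\bibitem[CC96]{CC96} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem[CC97]{CC97} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem[CCM95]{CCM95} J. Cheeger, T. H. Colding, W. P. Minicozzi II, \emph{Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature}, Geom. Funct. Anal. 5 (1995).

\bibitem[CJN21]{CJN21} J. Cheeger, W. Jiang, A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021).

\bibitem[CM97]{CM97} T. H. Colding, W. P. Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math. 146 (1997).

\bibitem[CM98]{CM98} T. H. Colding, W. P. Minicozzi II, \emph{Weyl type bounds for harmonic functions}, Invent. Math. 131 (1998).

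\bibitem[DPG18]{DPG18} G. De Philippis, N. Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018).

\bibitem[D04]{D04} Y. Ding, \emph{An existence theorem of harmonic functions with polynomial growth}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem[Don01]{Don01} H. Donnelly, \emph{Harmonic functions on manifolds of nonnegative Ricci curvature}, Internat. Math. Res. Notices (2001).

\bibitem[EKS15]{EKS15} M. Erbar, K. Kuwada, K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).

\bibitem[G15]{G15} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem[Gu78]{Gu78} V. Guillemin, \emph{Some spectral results for the Laplace operator with potential on the $n$-sphere}, Adv. Math. 27 (1978).

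\bibitem[HK00]{HK00} P. Haj{\l}asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).

\bibitem[HP23]{HP23} S. Honda, Y. Peng, \emph{A note on the topological stability theorem from RCD spaces to Riemannian manifolds}, Manuscripta Math. 172 (2023); arXiv:2202.06500.

\bibitem[Hu20]{Hu20} X.-T. Huang, \emph{On the asymptotic behavior of the dimension of spaces of harmonic functions with polynomial growth}, J. Reine Angew. Math. 762 (2020); arXiv:1705.05008.

\bibitem[Hu23]{Hu23} X.-T. Huang, \emph{Harmonic functions with polynomial growth on manifolds with nonnegative Ricci curvature}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2109.07534.

\bibitem[J14]{J14} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. 266 (2014).

\bibitem[JLZ16]{JLZ16} R. Jiang, H. Li, H.-C. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016).

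\bibitem[Ke15]{Ke15} C. Ketterer, \emph{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. 103 (2015).

\bibitem[Ki94]{Ki94} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem[L97]{L97} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. 4 (1997).

\bibitem[L12]{L12} P. Li, \emph{Geometric Analysis}, Cambridge University Press, 2012.

\bibitem[LT89]{LT89} P. Li, L.-F. Tam, \emph{Linear growth harmonic functions on a complete manifold}, J. Differential Geom. 29 (1989).

\bibitem[LT91]{LT91} P. Li, L.-F. Tam, \emph{Complete surfaces with finite total curvature}, J. Differential Geom. 33 (1991).

\bibitem[LW99]{LW99} P. Li, J. Wang, \emph{Counting massive sets and dimensions of harmonic functions}, J. Differential Geom. 53 (1999).

\bibitem[LWX26]{LWX26} S. Lin, H. Wang, G. Xu, \emph{Eigenvalues on spheres}, arXiv:2607.11544.

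\bibitem[O26a]{O26a} OpenAI, \emph{A counterexample to integer-degree harmonic dimension comparison}, preprint (2026), github.com/openai/math.

\bibitem[O26b]{O26b} OpenAI, \emph{A three-dimensional counterexample to integer-degree harmonic dimension comparison}, preprint (2026), github.com/openai/math.

\bibitem[P99]{P99} P. Petersen, \emph{On eigenvalue pinching in positive Ricci curvature}, Invent. Math. 138 (1999).

\bibitem[S14]{S14} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\mathrm{RCD}(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).

\bibitem[T81]{T81} M. E. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.

\bibitem[WZ21]{WZ21} B. Wang, X. Zhao, \emph{Canonical diffeomorphisms of manifolds near spheres}, arXiv:2109.14803.

\bibitem[W77]{W77} A. Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. 44 (1977).

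\bibitem[X16]{X16} G. Xu, \emph{Three circles theorems for harmonic functions}, Math. Ann. 366 (2016).

\bibitem[ZZ16]{ZZ16} H.-C. Zhang, X.-P. Zhu, \emph{Local Li--Yau's estimates on $\mathrm{RCD}^{*}(K,N)$ metric measure spaces}, Calc. Var. Partial Differential Equations 55 (2016).

\end{thebibliography}

\end{document}
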